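\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\be}{\mathsf{beh}}
\DeclareMathOperator{\degr}{\mathsf{deg}}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Nearly Optimal Witnesses for Least Fixpoints in Polynomial Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
  A lower bound on a behavioural distance is witnessed by a
  distinguishing formula. For Kantorovich distances the known
  constructions follow the Kleene iteration step by step, which takes
  exponential time already for Markov chains. We give a construction
  for arbitrary finite coalgebras with monotone non-expansive
  modalities whose cost is polynomial in the \emph{logarithm} of the
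  number of iterations. It returns a modal formula in the form of one
  substitution and a repetition count. On $n$ states, $n^2$ modal
  operators suffice for every precision, and this is optimal up to a
  constant factor.

  For labelled Markov chains, probabilistic automata and other
  polyhedral systems, we find a witness for any strict lower bound on
  the undiscounted distance in polynomial time. Its modal depth can be
  kept within a factor $1+\eta$ of the minimum, at a cost polynomial
  in $1/\eta$, whereas computing the minimum exactly is
  \textsf{PSPACE}-hard. Behind these results is a fully polynomial
  approximation scheme for the length of fixpoint games.
\end{abstract}

\section{Introduction}

Behavioural distances, termination probabilities and the values of
stochastic games are least fixpoints of monotone functions. One
pre-fixpoint proves an upper bound for such a quantity. A lower bound
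calls for an inductive argument, which for bisimilarity and
behavioural distances is usually presented as a distinguishing
formula~\cite{Cle90,RB23}. K\"onig and Messing~\cite{KM26} develop a
lattice-theoretic account of such \emph{witnesses} and relate them to
winning strategies in fixpoint games~\cite{BKMP19}. Their construction
recurses on the \emph{degree} of the bound, the number of Kleene
iterations needed to exceed it. They point out that a general
construction of distinguishing formulas for quantitative coalgebraic
distances is missing.

For two-valued equivalences the degree is polynomial in the number of
states, and efficient generic algorithms are
known~\cite{KMS20,WMS22}. Forster et al.~\cite{FSWKN26} recently
obtained polynomial time for threshold-based distances as well, and
name Kantorovich distances on probabilistic systems as the main case
outside their framework. There the degree can be exponential
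(Example~\ref{ex:deep}). The existing constructions for Markov
chains~\cite{RB23,TBBKR26,KM26} add one modal level at a time, so they
need exponential time in the worst case.

Our aim is to construct witnesses without running through the Kleene
iteration. We show that a witness can always be chosen
\emph{periodic}: it arises by applying one substitution $K$ times, and
$K$ is written in binary. For a finite coalgebra with $n$ states and
any set of monotone non-expansive modalities we obtain the following
(Theorem~\ref{thm:main}).
\begin{itemize}
\item A substitution with $n^2$ modal operators witnesses all
  undiscounted distances up to $\epsilon$, however small $\epsilon$
  is.
\item Given a solver for one step of the distance, a witness that is
  within $\epsilon$ of the best formula of depth $k$ can be computed
  in time $\poly(n,\log k,\log\frac1\epsilon)$.
\item For polyhedral systems, a witness for a strict lower bound of
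  degree $D$ can be computed in polynomial time, with modal depth at
  most $(1+\eta)D$. No witness has depth below $D$.
\end{itemize}
The last item covers labelled Markov chains and probabilistic
automata, with or without combined transitions
(Corollary~\ref{cor:explicit}). We also show that $\Omega(n^2)$ modal
operators are necessary and that the case $\eta=0$ is
\textsf{PSPACE}-hard.

There are two main ingredients. The first replaces an exponentially
long Kleene chain by a short sequence of fixpoints of contractions,
from which the attacker in the fixpoint game obtains a strategy of
almost optimal length. The second is a gap theorem: once the Kleene
chain of a polyhedral function crosses a threshold, it soon exceeds it
by a margin that does not depend on the time of the crossing. To solve
the contractions we use the recent polynomial-time algorithm
of~\cite{OAI26} as a black box. Only our running times depend on it.

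\subparagraph*{Setup:} We work with a monotone non-expansive function
$f$ on a lattice $[0,1]^I$, given as the supremum of a possibly
infinite set of \emph{rules}. For a behavioural distance, $I$ is the
set of pairs of states, and a rule chooses a modality and a price
function for one pair. We look for a small set $R$ of rules whose
supremum $f_R$ climbs almost as fast as $f$ does. This is a question
about fixpoint games alone (Section~\ref{sec:games}). We then turn $R$
into a substitution that performs one application of $f_R$ inside the
logic (Section~\ref{sec:transform}).

\section{Preliminaries}

\subparagraph*{Lattices and Non-Expansive Functions:} Let $I$ be a
finite set with $N\ge1$ elements. We order $[0,1]^I$ pointwise, write
$\|\cdot\|$ for the maximum norm and identify numbers with constant
vectors. We set $a\ominus b=\max(a-b,0)$ and $a\oplus b=\min(a+b,1)$.
A function $f$ between such lattices is monotone and non-expansive iff
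\begin{equation}\label{eq:mne}
  u\le v+t \quad\text{implies}\quad f(u)\le f(v)+t
  \qquad\text{for all numbers } t\ge0.
\end{equation}
This property is preserved by composition and by pointwise suprema. If
$f\colon[0,1]^I\to[0,1]^I$ has it, then the Kleene iterates $f^k(0)$
increase and converge to the least fixpoint $\mu f$. The norms
$\|f^{k+1}(0)-f^k(0)\|$ are non-increasing in $k$ and their sum is at
most $N$. Therefore
\begin{equation}\label{eq:increments}
  \|f^{k+1}(0)-f^k(0)\|\le N/(k+1).
\end{equation}

\subparagraph*{Coalgebras, Logic and Behavioural Distance:} A
\emph{system} consists of a finite set $X$ of $n$ states and a
non-empty set $\Lambda$ of monotone non-expansive maps
$\lambda\colon[0,1]^X\to[0,1]^X$, called \emph{modalities}. Every
finite coalgebra $\xi\colon X\to FX$ of a set functor, equipped with
monotone non-expansive predicate liftings, is a system: a lifting
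$\lambda_X\colon[0,1]^X\to[0,1]^{FX}$ acts by
$g\mapsto\lambda_X(g)\circ\xi$. Atomic propositions are modalities
that ignore their argument. Formulas are given by
\[ \phi ::= 0 \mid 1 \mid \phi\land\phi \mid \phi\lor\phi \mid
  \phi\oplus q \mid \phi\ominus q \mid \lambda\phi
  \qquad (q\in\mathbb{Q}\cap[0,1],\ \lambda\in\Lambda). \]
We read $\land,\lor$ as $\min,\max$ and write $\phi(x)$ for the value
of $\phi$ at $x$. The \emph{depth} of $\phi$ is its nesting depth of
modalities.

For $d\in[0,1]^{X\times X}$ and $g\in[0,1]^X$ put
$g^d(v)=\max_{u\in X}(g(u)\ominus d(u,v))$. The \emph{behaviour
  function} on $[0,1]^{X\times X}$ is
\[ \be(d)(x,y)=\sup\{\lambda(g)(x)\ominus\lambda(g^d)(y)\mid
  \lambda\in\Lambda,\ g\in[0,1]^X\}. \]
This is the Kantorovich lax extension of Wild and
Schr\"oder~\cite{WS22}. If $d$ is a hemimetric, then $g^d$ is the
least $d$-non-expansive function above $g$, so we recover the usual
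Kantorovich lifting. We write $d_k=\be^k(0)$ and call $\mu\be$ the
\emph{behavioural distance}. There is no discount. The distance is
directed in general, and symmetric if $\Lambda$ contains the dual
$g\mapsto1-\lambda(1-g)$ of each of its members.

\begin{example}[Labelled Markov Chains]\label{ex:lmc}
  For a labelled Markov chain with transition function $\delta$, let
  $\Lambda$ consist of $\bigcirc g(x)=\mathbb{E}_{\delta(x)}[g]$ and
  the indicator $[a]$ of each label $a$. Then $\mu\be$ is the
  probabilistic bisimilarity distance, and up to the elimination of
  negation the logic is that of~\cite{RB23,KM26}.
\end{example}

\subparagraph*{Polyhedral Functions and Contractions:} We call
$f\colon[0,1]^I\to[0,1]^I$ \emph{$B$-polyhedral} if $[0,1]^I$ is a
finite union of polytopes with two properties. Each polytope is
defined by rational inequalities of encoding length at most $B$ each.
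On each polytope, every coordinate of $f$ is a rational affine
function of encoding length at most $B$. There may be exponentially
many polytopes and inequalities, and our algorithms are only told $B$.

We use the following result of OpenAI~\cite{OAI26}, in the form stated
in~\cite[Theorem~10]{SP26} and rescaled to the unit cube. An
exposition is given in~\cite{Fea26}.

\begin{theorem}[\cite{OAI26}]\label{thm:contraction}
  Let $h\colon[0,1]^I\to[0,1]^I$ satisfy
  $\|h(u)-h(v)\|\le(1-2^{-b})\|u-v\|$, and let an oracle evaluate $h$
  at dyadic points to any requested precision. A deterministic
  algorithm finds a dyadic point within $2^{-a}$ of the fixpoint of
  $h$, with bit complexity $\poly(N,a,b)$ including all query and
  answer bits.
\end{theorem}

\section{Witnesses}\label{sec:witnesses}

We first recall the degree from~\cite{KM26}, specialized to our
lattices.

\begin{definition}[degree, witness]
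  For $i\in I$ and $c\in[0,1]$, the \emph{degree} $\degr_f(i,c)$ is
  the least $k$ with $c<f^k(0)(i)$, or $\infty$ if there is none. In a
  system, a \emph{witness} for $(x,y,c)$ is a formula $\phi$ with
  $\phi(x)-\phi(y)>c$.
\end{definition}

The degree is finite iff $c<\mu f(i)$. The next statement is the easy
half of the quantitative Hennessy-Milner theorem~\cite{KMM18,WS22}.

\begin{proposition}\label{prop:sound}
  A formula $\phi$ of depth at most $k$ satisfies
  $\phi(x)-\phi(y)\le d_k(x,y)$ for all $x,y$. Hence every witness for
  $(x,y,c)$ has depth at least $\degr_{\be}((x,y),c)$.
\end{proposition}

\begin{proof}
  Let $G_k$ be the set of all $g$ with $g(x)-g(y)\le d_k(x,y)$ for all
  $x,y$. It contains the constants, is closed under the propositional
  operators and is contained in $G_{k+1}$. If $g\in G_k$, then
  $g^{d_k}\le g$, and so
  $\lambda(g)(x)-\lambda(g)(y)\le
  \lambda(g)(x)-\lambda(g^{d_k})(y)\le d_{k+1}(x,y)$. The claim
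  follows by induction on formulas.
\end{proof}

Since witnesses can be forced to be very deep, sharing subformulas is
not enough to keep them small. We use the following representation.

\begin{definition}[periodic formula]
  A \emph{substitution} $\sigma$ assigns to each of finitely many
  variables $Z$ a propositional combination $\sigma(Z)$ of terms
  $\lambda\psi$, where each $\psi$ is a propositional combination of
  variables. Put $Z^{(0)}=1$, and obtain $Z^{(K+1)}$ from $\sigma(Z)$
  by replacing every variable $Y$ with $Y^{(K)}$. The \emph{periodic
    formula} $(\sigma,Z,K)$, with $K$ in binary, stands for the
  formula $Z^{(K)}$ of depth at most $K$.
\end{definition}

\begin{example}[Deep Witnesses]\label{ex:deep}
  Take a Markov chain with states $s_0,\dots,s_m,o$. For $i<m$ the
  state $s_i$ moves to $s_{i+1}$ and to $s_0$ with probability
  $\frac12$ each, while $s_m$ and $o$ are absorbing. The state $s_m$
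  has label $a$ and all others have label $b$. Then $d_k(o,s_0)$ is
  the probability of reaching $s_m$ from $s_0$ in fewer than $k$
  steps. It tends to $1$, but is at most $k2^{-m}$. So every witness
  for $(o,s_0,\frac12)$ has depth above $2^{m-1}$. A periodic witness
  is obtained from $\sigma(Z)=[b]\land\bigcirc Z$.
\end{example}

In this example the same step can obviously be repeated. In general
the optimal price functions change with every iteration, and it is not
clear that a bounded number of them suffices. We express this problem
in terms of rules.

\begin{definition}[rules]\label{def:rules}
  A \emph{rule} is a pair $(i,r)$ with $i\in I$ and
  $r\colon[0,1]^I\to[0,1]$ monotone and non-expansive. A set $R$ of
  rules defines $f_R(u)(i)=\sup\{r(u)\mid(i,r)\in R\}$, where
  $\sup\emptyset=0$.

  Let $f=f_{\mathcal R}$. On input $i$, a rational vector $u$ and a
  rational $\zeta>0$, a \emph{rule oracle} for $f$ returns a rule
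  $(i,r)\in\mathcal R$ and a rational $q$ with
  $f(u)(i)-\zeta\le q\le r(u)$.
\end{definition}

Every $f_R$ is monotone and non-expansive. Conversely, every such
function is given by its $N$ coordinates as rules, and then the oracle
just evaluates it. By asking for precision $\zeta/2$ and rounding
down, we may assume that $q\in[0,1]$ has $O(\log\frac1\zeta)$ bits.
Running times below include writing the queries, but not the work of
the oracle. The precision parameters $\epsilon,\eta\in(0,1]$ are
rational. They can be rounded down to powers of two, so we ignore
their encoding lengths.

\section{Games}\label{sec:games}

In this section $f=f_{\mathcal R}$ is given by a rule oracle, and $R$
ranges over finite subsets of $\mathcal R$. On our lattices, the
primal way-below game of~\cite{KM26} for a function $g$ has the
following moves.
\begin{center}
  \begin{tabular}{ccl}
    Position & Player & Moves\\ \hline
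    $(i,c)$ & $\exists$ & $u\in[0,1]^I$ with $c<g(u)(i)$\\
    $u$ & $\forall$ & $(i',c')$ with $0<c'<u(i')$
  \end{tabular}
\end{center}
A player who is stuck loses, and $\exists$ (the attacker) loses all
infinite plays. A sequence with $e_0=0$ and $e_j\le g(e_{j-1})$ is a
strategy for $\exists$: in a position with $c<e_j(i)$ she plays
$e_{j-1}$, and she wins within $j$ rounds. Since $f_R\le f$, a
strategy for $f_R$ is a strategy for $f$ that uses only the rules
in~$R$.

\subsection{Strategies from Ladders}

We describe long strategies by a few vectors.

\begin{definition}[ladder]
  Let $0<p<1$, $\zeta\ge0$ and $y_0,\dots,y_m\in[0,1]^I$ with $y_0=0$.
  This sequence is a \emph{lower ladder} for $g$ if
  \[ y_l\le(1-p)\,g(y_l)+p\,y_{l-1}+\zeta \qquad (1\le l\le m), \]
  and an \emph{upper ladder} for $g$ if
  $y_l\ge(1-p)\,g(y_l)+p\,y_{l-1}-\zeta$ for $1\le l\le m$.
\end{definition}

Intuitively, the round counter of the game is replaced by a counter
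that starts at $m$ and drops with probability $p$ at each step. Let
$T_l$ be the number of failures before the $l$-th success in
independent trials with success probability $p$, where $T_0=0$. We
show that $y_m$ behaves like the Kleene iterate at time $T_m$, without
any linearity or convexity of $g$.

\begin{proposition}\label{prop:ladder}
  Let $g\colon[0,1]^I\to[0,1]^I$ be monotone and non-expansive, and
  let $j\ge0$.
  \begin{enumerate}
  \item For a lower ladder put $t_{l,j}=\Pr[T_l>j]+l\zeta/p$ and
    $e_j=\max_{0\le l\le m}(y_l\ominus t_{l,j})$. Then $e_0=0$ and
    $e_{j+1}\le g(e_j)$. In particular
    $y_m\le g^j(0)+\Pr[T_m>j]+m\zeta/p$.
  \item An upper ladder satisfies
    $y_m\ge g^j(0)-\Pr[T_m<j]-m\zeta/p$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Conditioning on the first trial gives, for $l\ge1$,
  \[ t_{l,j+1}=(1-p)\,t_{l,j}+p\,t_{l-1,j+1}+\zeta
    \qquad\text{and}\qquad t_{l,0}\ge(1-p)+p\,t_{l-1,0}+\zeta. \]
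  Since $g\le1$, the second relation yields $y_l\le t_{l,0}$ by
  induction on $l$. Hence $e_0=0$.

  Next we show $y_l-t_{l,j+1}\le g(e_j)$ by induction on $l$. This is
  clear for $l=0$. For $l\ge1$ we have $y_l\le e_j+t_{l,j}$, so
  $g(y_l)-t_{l,j}\le g(e_j)$ by~\eqref{eq:mne}. Therefore
  \[ y_l-t_{l,j+1}\le(1-p)\big(g(y_l)-t_{l,j}\big)
    +p\big(y_{l-1}-t_{l-1,j+1}\big)\le g(e_j). \]
  This proves $e_{j+1}\le g(e_j)$. By monotonicity $e_j\le g^j(0)$,
  which gives the last claim.

  (2) Put $s_{l,j}=\Pr[T_l<j]+l\zeta/p$. We show
  $g^j(0)\le y_l+s_{l,j}$ by induction on $l+j$. For $j=0$ the
  left-hand side is $0$, and for $l=0<j$ we have $s_{0,j}=1$. For
  $l,j\ge1$ we have $s_{l,j}=(1-p)s_{l,j-1}+p\,s_{l-1,j}+\zeta$. The
  hypothesis for $(l,j-1)$ and~\eqref{eq:mne} give
  $g^j(0)\le g(y_l)+s_{l,j-1}$. With the hypothesis for $(l-1,j)$ we
  obtain
  \[ g^j(0)\le(1-p)\big(g(y_l)+s_{l,j-1}\big)
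    +p\big(y_{l-1}+s_{l-1,j}\big)\le y_l+s_{l,j}. \qedhere \]
\end{proof}

\subsection{Computing Strategies}

A ladder evaluates the function at only $m$ points, so it needs only
$mN$ rules. We will build one sequence that is both an upper ladder
for $f$ and a lower ladder for $f_R$. Call $(R,K,y)$ a
\emph{$(k,\epsilon)$-summary} of $f$ if $y$ is a rational vector with
\[ f^k(0)-\epsilon\ \le\ y\ \le\ f_R^K(0). \]

\begin{lemma}\label{lem:plain}
  A $(k,\epsilon)$-summary with $K=k$ and $|R|\le kN$ can be computed
  in time $\poly(N,k,\log\frac1\epsilon)$.
\end{lemma}

\begin{proof}
  Start with $z_0=0$. Query all coordinates at $z_j$ with
  $\zeta=\epsilon/k$, add the rules to $R$, and let $z_{j+1}$ be the
  vector of returned values. By~\eqref{eq:mne} and induction,
  $f^j(0)-j\zeta\le z_j\le f_R^j(0)$.
\end{proof}

\begin{theorem}\label{thm:summary}
  Given $k\ge1$ in binary, a $(k,\epsilon)$-summary can be computed
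  with any one of the following guarantees:
  \begin{enumerate}
  \item\label{it:few} $|R|\le N$ and $K=O(k/\epsilon^2)$, in time
    $\poly(N,\log k,\log\frac1\epsilon)$;
  \item\label{it:near} $K\le(1+\eta)k$, in time
    $\poly(N,\log k,\log\frac1\epsilon,\frac1\eta)$;
  \item\label{it:exact} $K=k$, in time
    $\poly(N,\log k,\frac1\epsilon)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Suppose that $m$, $K$ and a rational $p$ satisfy
  \begin{equation}\label{eq:tails}
    \Pr[T_m<k]\le\epsilon/4 \qquad\text{and}\qquad
    \Pr[T_m>K]\le\epsilon/4 .
  \end{equation}
  Put $\zeta=p\epsilon/(4m)$ and $y_0=0$. For $l=1,\dots,m$ the map
  $h_l(u)=(1-p)f(u)+p\,y_{l-1}$ is a $(1-p)$-contraction of $[0,1]^I$,
  and the rule oracle evaluates it to any precision. Using
  Theorem~\ref{thm:contraction} and rounding, we find
  $y_l\in[0,1]^I$ within $\zeta/4$ of its fixpoint, with
  $O(\log\frac1\zeta)$ bits per coordinate. Then
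  $\|h_l(y_l)-y_l\|\le\zeta/2$. We query all coordinates at $y_l$ with
  precision $\zeta/2$ and add the rules to $R$, so that
  $f(y_l)\le f_R(y_l)+\zeta/2$.

  The resulting sequence is an upper ladder for $f$ and a lower ladder
  for $f_R$. Proposition~\ref{prop:ladder} gives
  $f^k(0)-\epsilon/2\le y_m\le f_R^K(0)+\epsilon/2$. Hence
  $(R,K,y_m\ominus\epsilon/2)$ is a summary, and $|R|\le mN$. The time
  is polynomial in $N$, $m$, $\log\frac1\epsilon$ and the encoding
  length of $p$. It remains to choose the parameters.

  (1) Take $m=1$, $p=\epsilon/(4k)$ and
  $K=\lceil16k/\epsilon^2\rceil$. Then $\Pr[T_1<k]\le kp$, and
  $\Pr[T_1>K]\le1/(pK)$ by Markov's inequality. So~\eqref{eq:tails}
  holds.

  (2) Take
  $m=\lceil125/\eta^2\rceil\cdot\lceil\log_2(4/\epsilon)\rceil$. If
  $k<m$, use Lemma~\ref{lem:plain}. Otherwise put
  \[ p=\frac{m}{m+(1+\eta/2)k},\qquad K=\lfloor(1+\eta)k\rfloor,
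    \qquad t=\frac{m\eta}{5}. \]
  The denominator of $p$ is at most $5k/2$, so $p\eta k/2\ge t$. If
  $T_m<k$, then the first $m+k$ trials contain at least $m$ successes,
  while their mean is $m-p\eta k/2\le m-t$. If $T_m>K$, then the first
  $m+K$ trials contain at most $m-1$ successes, while their mean is at
  least $m+p\eta k/2-p\ge m-1+t$. Both means are at most $2m$. By
  Bernstein's inequality each event has probability at most
  \[ \exp\Big(-\frac{t^2}{4m+2t/3}\Big)\le
    \exp\Big(-\frac{m\eta^2}{125}\Big)\le\frac\epsilon4 . \]

  (3) Use (2) with $\eta=\epsilon/(2N)$ to obtain a
  $(k,\epsilon/2)$-summary $(R,K,y)$. Applying~\eqref{eq:increments}
  to $f_R$ gives $f_R^K(0)\le f_R^k(0)+\eta N$. Hence
  $(R,k,y\ominus\epsilon/2)$ is a $(k,\epsilon)$-summary.
\end{proof}

The mere existence of these summaries needs only Banach's fixpoint
theorem. Part~\ref{it:exact} is a fully polynomial approximation
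scheme for $f^k(0)$, since there $y\le f_R^k(0)\le f^k(0)$.

\begin{example}[Expansive Rules]
  The theorem fails for every Lipschitz constant $1+\rho$ with
  $0<\rho\le1$. Let $N=1$ and $\delta=1/k$. For $c\in[0,1]$ let
  $r_c(u)$ be $c+\delta-(1+\rho)(c\ominus u)$, truncated to $[0,1]$.
  The supremum of these maps is $f(u)=u\oplus\delta$, so $f^k(0)=1$.
  Now $r_c(u)>u$ only if $c-\delta/\rho<u<c+\delta$. If
  $\mu f_R\ge\frac12$, then these intervals cover $[0,\frac12)$, since
  an uncovered point would be a pre-fixpoint. This forces
  $|R|\ge\rho k/4$.
\end{example}

\subsection{Approximating the Degree}

Summaries have an additive error, while the degree refers to an exact
threshold. The iterate $f^k(0)$ can have $\Omega(k)$ digits, so it
might cross a threshold by far less than any error we can afford. For
polyhedral functions we show that $N$ further iterations remove this
difficulty. We begin with an error bound in the style of
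Hoffman~\cite{Hof52}.

\begin{lemma}\label{lem:round}
  There is an integer $C=2^{\poly(N,B)}$, depending only on $N$ and
  $B$, with the following properties. Let $f$ be $B$-polyhedral,
  $u\le f(u)$, $S\subseteq I$ and
  $\theta=\sum_{s\in S}(f(u)(s)-u(s))$.
  \begin{enumerate}
  \item If $C\theta<1$, then some $v\in[0,1]^I$ with
    $\|v-u\|\le C\theta$ satisfies $f(v)=v$ on $S$.
  \item Let $c\le u(i)$ have encoding length at most $B$, and put
    $\theta'=\theta+u(i)-c$. If $C\theta'<1$, then some $v\in[0,1]^I$
    with $\|v-u\|\le C\theta'$ satisfies $f(v)=v$ on $S$ and $v(i)=c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take a polytope of the decomposition that contains $u$. Add the
  inequalities $f(v)(s)\ge v(s)$ for $s\in S$, which are affine on
  this polytope, and in case (2) also $v(i)\ge c$. The resulting
  polytope $Q$ contains $u$. Let $\tau$ be the sum of the slacks of
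  the added inequalities. It is affine and non-negative on $Q$, and
  $\tau(u)$ is $\theta$ or $\theta'$ respectively.

  Each vertex $w$ of $Q$ is determined by $N$ of the inequalities. By
  Cramer's rule, $\tau(w)$ therefore has encoding length
  $\poly(N,B)$. So $\tau(w)=0$ or $\tau(w)\ge1/C$ for a suitable $C$.
  Write $u$ as a convex combination of vertices. Those with
  $\tau(w)>0$ have total weight $\beta\le C\tau(u)<1$. Dropping them
  and renormalizing gives $v\in Q$ with $\tau(v)=0$ and
  $\|v-u\|\le\beta$.
\end{proof}

\begin{theorem}[gap theorem]\label{thm:gap}
  Let $f$ be monotone and $B$-polyhedral. Put $\kappa=2C(N+1)$ and
  $\gamma=\kappa^{-(N+1)}$, and let $c\in[0,1]$ have encoding length
  at most $B$.
  \begin{enumerate}
  \item\label{it:gap} If $f^k(0)(i)>c$, then
    $f^{k+N}(0)(i)>c+\gamma$.
  \item\label{it:rate} We have $\mu f\le f^k(0)+CN/k$ for all $k\ge1$.
  \item\label{it:bound} If $\degr_f(i,c)$ is finite, then it is at
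    most $CN/\gamma$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Write $u_j=f^j(0)$.

  (1) Suppose that $c<u_k(i)\le u_{k+N}(i)\le c+\gamma$. For
  $0\le j\le N+1$ let
  \[ F_j=\{s\in I\mid u_{k+j}(s)-u_k(s)\ge\kappa^{-j}\}. \]
  These $N+2$ sets increase with $j$, so $F_j=F_{j+1}$ for some
  $j\le N$. Put $u=u_{k+j}$ and $S=I\setminus F_j$. Every $s\in S$
  lies outside $F_{j+1}$, and hence
  \[ f(u)(s)-u(s)\le u_{k+j+1}(s)-u_k(s)<\kappa^{-(j+1)}. \]
  Moreover $0<u(i)-c\le\kappa^{-(j+1)}$. In Lemma~\ref{lem:round}(2)
  we thus have $C\theta'\le C(N+1)\kappa^{-(j+1)}=\kappa^{-j}/2<1$. We
  obtain $v$ with $f(v)=v$ on $S$ and $v(i)=c$. On $F_j$ it satisfies
  $v\ge u-\kappa^{-j}\ge u_k$.

  We claim that $u_l\le v$ for all $l\le k$. This is clear for $l=0$.
  Suppose it holds for some $l<k$. On $F_j$ we have
  $u_{l+1}\le u_k\le v$, and on $S$ we have
  $u_{l+1}=f(u_l)\le f(v)=v$. This proves the claim. It gives
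  $u_k(i)\le v(i)=c$, a contradiction.

  (2) The sums $\theta_j=\sum_{s\in I}(u_{j+1}(s)-u_j(s))$ for $j<k$
  add up to at most $N$, so one of them is at most $N/k$. We may
  assume $CN/k<1$. Lemma~\ref{lem:round}(1) with $S=I$ yields a
  fixpoint $v\le u_j+CN/k$, and $\mu f\le v$.

  (3) By (1) we have $\mu f(i)>c+\gamma$. Now apply (2) with
  $k=CN/\gamma$.
\end{proof}

Note that $\log\frac1\gamma$ is polynomial in $N$ and $B$. We arrive
at a fully polynomial approximation scheme for the degree.

\begin{theorem}\label{thm:degree}
  Let $f=f_{\mathcal R}$ be $B$-polyhedral, let $c\in[0,1]$ have
  encoding length at most $B$, and put $D=\degr_f(i,c)$. In time
  $\poly(N,B,\frac1\eta)$ one can decide whether $D$ is finite and, if
  so, compute $R$ and $K$ with
  \[ c<f_R^K(0)(i) \qquad\text{and}\qquad D\le K\le(1+\eta)D. \]
\end{theorem}

\begin{proof}
  Call a summary $(R,K,y)$ \emph{successful} if $y(i)>c$. In that case
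  $c<f_R^K(0)(i)\le f^K(0)(i)$, and so $D\le K$.

  We first treat small degrees. The coordinates of $f^k(0)$ have a
  common denominator of at most $2^{kNB}$. Hence $f^k(0)(i)>c$ implies
  $f^k(0)(i)\ge c+2^{-(kN+1)B}$. With $\epsilon=2^{-(kN+1)B-1}$, the
  summary of Lemma~\ref{lem:plain} is therefore successful iff
  $D\le k$. We try $k=1,\dots,\lceil3N/\eta\rceil$ in turn. This
  either solves the problem with $K=D$ or shows that $D>3N/\eta$.

  In the second case, say that $k\ge1$ \emph{passes} if
  Theorem~\ref{thm:summary}(\ref{it:near}), run with error $\gamma$
  and with $\eta/3$ in place of $\eta$, returns a successful summary.
  The number $0$ does not pass. By
  Theorem~\ref{thm:gap}(\ref{it:gap}), every $k\ge D+N$ passes. By
  Theorem~\ref{thm:gap}(\ref{it:bound}), $k^*=CN/\gamma+N$ thus passes
  iff $D$ is finite. If it does, bisection finds, with $O(\log k^*)$
  tests, a number $k$ that passes while $k-1$ does not. (This does not
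  require the test to be monotone.) Then $k\le D+N$, and the summary
  for $k$ has
  \[ K\le(1+\eta/3)(D+N)\le(1+\eta/3)^2D\le(1+\eta)D. \qedhere \]
\end{proof}

\section{Transforming Winning Strategies into Witnesses}
\label{sec:transform}

\subsection{Auxiliary Formulas}

We return to a system $(X,\Lambda)$ and take $I=X\times X$. Consider
the tuples $(x,y,\lambda,g,a)$, where $g\in[0,1]^X$ and $a\in[0,1]$
are rational and $a\le\lambda(g)(x)$. Each of them defines a rule for
the coordinate $(x,y)$, namely
\[ r(d)=a\ominus\lambda(g^d)(y). \]
Indeed, $d\le d'+t$ implies $g^{d'}\le g^d+t$ and therefore
$r(d)\le r(d')+t$. Since the modalities are continuous, the supremum
of all these rules is $\be$. A rule oracle for $\be$ has to find an
almost optimal modality and price function for one step.

For a finite set $R$ of such tuples we define a substitution with one
variable $Z_x$ per state:
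\[ \sigma_R(Z_x)=\bigwedge_{(x,y,\lambda,g,a)\in R}
  \Big(\lambda\Big(\bigvee_{u\in X}\big(Z_u\ominus(1-g(u))\big)\Big)
  \oplus(1-a)\Big). \]
The conjunction ranges over the tuples with first component $x$, and
is $1$ if there are none. Thus $\sigma_R$ has $|R|$ modal operators
and $O(n|R|+n)$ symbols, counting a constant as one symbol.

\begin{proposition}\label{prop:transfer}
  For the substitution $\sigma_R$, all $K\ge0$ and all $x,y\in X$,
  \[ Z_x^{(K)}(x)=1 \qquad\text{and}\qquad
    Z_x^{(K)}(y)\le1-\be_R^K(0)(x,y). \]
\end{proposition}

\begin{proof}
  The case $K=0$ is trivial. Assume the claim for $K$ and put
  $e=\be_R^K(0)$. Fix $(x,y,\lambda,g,a)\in R$ with associated rule
  $r$, and let $\psi=\bigvee_u(Z_u^{(K)}\ominus(1-g(u)))$. The first
  hypothesis gives $\psi\ge g$. The second gives
  \[ \psi(v)\le\max_u\big((1-e(u,v))\ominus(1-g(u))\big)=g^e(v). \]
  By monotonicity $\lambda\psi(x)\ge a$ and
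  $\lambda\psi(y)\le\lambda(g^e)(y)$. So the conjunct
  $\lambda\psi\oplus(1-a)$ has value $1$ at $x$, and value at most
  $\lambda(g^e)(y)\oplus(1-a)=1-r(e)$ at $y$. Taking the minimum over
  the conjuncts proves the claim for $K+1$.
\end{proof}

\subsection{Witness Construction}

We say that $(\sigma_R,K)$ \emph{attains} a function $e$ on
$X\times X$ if $Z_x^{(K)}(x)-Z_x^{(K)}(y)\ge e(x,y)$ for all $x,y$.
The following is our main result.

\begin{theorem}\label{thm:main}
  Let $(X,\Lambda)$ be any system with $n$ states.
  \begin{enumerate}
  \item\label{it:size} For every $\epsilon>0$, some $(\sigma_R,K)$
    with at most $n^2$ modal operators attains $\mu\be-\epsilon$.
  \item\label{it:time} Given a rule oracle and $k$ in binary, a pair
    $(\sigma_R,K)$ that attains $d_k-\epsilon$ can be computed in time
    $\poly(n,\log k,\log\frac1\epsilon)$ with at most $n^2$ modal
    operators, or in time $\poly(n,\log k,\frac1\epsilon)$ with $K=k$.
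  \end{enumerate}
  Now assume that a rule oracle is given and that $\be$ is
  $B$-polyhedral.
  \begin{enumerate}\setcounter{enumi}{2}
  \item\label{it:all} A pair as in (\ref{it:size}) can be computed in
    time $\poly(n,B,\log\frac1\epsilon)$.
  \item\label{it:depth} Let $x,y\in X$, and let $c\in[0,1]$ have
    encoding length at most $B$. In time $\poly(n,B,\frac1\eta)$ one
    can decide whether $c<\mu\be(x,y)$ and, if so, compute a periodic
    witness for $(x,y,c)$ whose depth is at most $1+\eta$ times the
    least depth of any witness.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:transfer}, $(\sigma_R,K)$ attains
  $\be_R^K(0)$. We have $N=n^2$, so (2) follows from parts
  \ref{it:few} and~\ref{it:exact} of Theorem~\ref{thm:summary}. For
  (1), choose $k$ with $d_k\ge\mu\be-\epsilon/2$ and take a
  $(k,\epsilon/2)$-summary with $|R|\le n^2$. For (3), we may take
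  $k=\lceil2CN/\epsilon\rceil$ by
  Theorem~\ref{thm:gap}(\ref{it:rate}). Finally, (4) follows from
  Theorem~\ref{thm:degree} and Proposition~\ref{prop:sound}.
\end{proof}

By Lemma~\ref{lem:plain} and Proposition~\ref{prop:transfer}, the
least depth in (\ref{it:depth}) is exactly the degree.

\begin{remark}
  The formulas in (\ref{it:size}) are approximate characteristic
  formulas: by Proposition~\ref{prop:sound}, $1-Z_x^{(K)}(y)$ is
  within $\epsilon$ of $\mu\be(x,y)$ for every state $y$. The count
  $K$ can be omitted if the logic has fixpoints. The values
  $Z_x^{(K)}$ decrease to the greatest solution of the equations
  $Z_x=\sigma_R(Z_x)$, and both bounds pass to the limit.

  A witness can also be checked without unfolding it. By
  Propositions~\ref{prop:ladder}(1) and~\ref{prop:transfer}, it
  suffices to verify the side conditions $a\le\lambda(g)(x)$ and the
  inequalities of the lower ladder. This involves evaluating the
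  modalities, but no optimization.
\end{remark}

\section{Case Studies}\label{sec:cases}

We call a system \emph{explicit} if $\Lambda$ is finite and each map
$g\mapsto\lambda(g)(x)$ is given as the maximum, or as the minimum, of
a non-empty list of functions $g\mapsto c_0+\sum_uc_u\,g(u)$. The
coefficients of each function are non-negative rationals, written in
binary, with sum at most $1$.

\begin{proposition}\label{prop:explicit}
  An explicit system of size $L$ has a polynomial-time rule oracle,
  and its behaviour function is $\poly(L)$-polyhedral.
\end{proposition}

\begin{proof}
  Fix $x$, $y$ and $\lambda$. Write $\lambda(g)(x)=\max_sA_s(g)$ and
  $\lambda(h)(y)=\min_tA'_t(h)$, where each $A_s$ is a minimum and
  each $A'_t$ is a maximum of listed functions. (One of the two levels
  is trivial in each case.) For every $s$ and $t$ consider the linear
  program
  \[ \text{maximize } a-b \quad\text{subject to}\quad a\le A_s(g),
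    \quad b\ge A'_t(h),\quad g(u)-h(v)\le d(u,v)\ \ (u,v\in X), \]
  with variables $a,b\in\mathbb R$ and $g,h\in[0,1]^X$. It is feasible
  and bounded. The last constraints say that $h\ge g^d$. Hence
  $\be(d)(x,y)$ is the maximum of $0$ and the values of these programs
  over all $\lambda,s,t$. An optimal $g$ for the best program gives an
  optimal rule $(x,y,\lambda,g,\lambda(g)(x))$. This is the oracle.

  The vector $d$ occurs only on the right-hand sides. By duality, the
  value of each program is a minimum of affine functions of $d$, one
  for each vertex of the dual polyhedron. These vertices do not depend
  on $d$ and have encoding length $\poly(L)$~\cite{Sch86}. Fixing an
  ordering of all these affine functions and the constant $0$, by
  non-strict inequalities, cuts out a polytope on which $\be$ is
  affine. These polytopes cover $[0,1]^{X\times X}$.
\end{proof}

\subsection{Behavioural Metrics}

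\subparagraph*{Labelled Markov Chains:} The system of
Example~\ref{ex:lmc} is explicit, with lists of length one.

\subparagraph*{Probabilistic Automata:} Here each state $x$ has a
label and a finite non-empty set $\delta(x)$ of distributions. For the
distance with combined transitions, take the labels and the modalities
\[ \Diamond g(x)=\max_{\pi\in\delta(x)}\mathbb E_\pi[g], \qquad
  \Box g(x)=\min_{\pi\in\delta(x)}\mathbb E_\pi[g]. \]
By transport duality and the minimax theorem, on equally labelled
states $\be$ is then the Hausdorff lifting of the Kantorovich lifting,
applied to the convex hulls of the sets $\delta(x)$.

For the distance without combined transitions~\cite{DCPP06}, add the
distributions as states with a fresh label. On the original states let
$\Diamond$ and $\Box$ take the maximum and the minimum over
$\delta(x)$, and on the new states let $\bigcirc$ take the
expectation. Each of these modalities is $0$ on the other sort. Now
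$\be$ is the Hausdorff lifting on equally labelled original states and
the Kantorovich lifting on distributions. So $\mu\be$ restricts to the
intended distance. Both systems are explicit.

\begin{corollary}\label{cor:explicit}
  Consider labelled Markov chains, probabilistic automata with or
  without combined transitions, or any other explicit systems. For
  every rational $c$ with $0\le c<\mu\be(x,y)$, a periodic witness of
  depth at most $1+\eta$ times the minimum can be computed in time
  polynomial in the size of the input and in $1/\eta$.
\end{corollary}

\begin{proof}
  Combine Theorem~\ref{thm:main}(\ref{it:depth}) with
  Proposition~\ref{prop:explicit}.
\end{proof}

The quadratic bound of Theorem~\ref{thm:main}(\ref{it:size}) is tight
already for Markov chains.

\begin{proposition}\label{prop:quadratic}
  For each $m\ge2$ there is a labelled Markov chain with $5m+3$
  states, including $x$ and $y$, in which every periodic witness for
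  $(x,y,\mu\be(x,y)-\frac1{8m})$ has more than $m^2/2$ modal operators
  in its substitution.
\end{proposition}

\begin{proof}
  The states are $x,y,y'$ and $x_i,u_i,v_i,a_i,b_i$ for $1\le i\le m$.
  The $a_i$ and $b_i$ are absorbing and have pairwise distinct labels.
  All other states share one further label. The state $x$ moves to a
  uniformly chosen $x_i$, and $x_i$ moves to $u_i$. The state $y$
  moves to $y'$, and $y'$ moves to a uniformly chosen $v_j$. With
  probability $\frac12$ each, $u_i$ moves to $a_i$ or to a uniformly
  chosen $b_l$. With probability $\frac12$ each, $v_j$ moves to $b_j$
  or to a uniformly chosen $a_l$.

  The difference $\Delta_{ij}=\delta(u_i)-\delta(v_j)$ has absolute
  value at least $\frac1{2m}$ on every absorbing state. It is positive
  exactly on $A_{ij}=\{a_i\}\cup\{b_l\mid l\ne j\}$, where it sums to
  $w=1-\frac1m$. So every $\psi\in[0,1]^X$ satisfies
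  \[ \bigcirc\psi(u_i)-\bigcirc\psi(v_j)
    =w-\sum\nolimits_s|\Delta_{ij}(s)|\cdot|\psi(s)-1_{A_{ij}}(s)|. \]
  Thus $\mu\be(u_i,v_j)=w$. In the two preceding steps one side moves
  deterministically, so the distance is averaged and $\mu\be(x,y)=w$.
  The sets $A_{ij}$ are distinct. Hence for a given $\psi$, there is
  at most one pair $(i,j)$ with $|\psi-1_{A_{ij}}|<\frac12$ on all
  absorbing states. For every other pair the displayed value is at
  most $w-\frac1{4m}$.

  Let $\sigma$ have at most $m^2/2$ modal operators, and put
  $e_K(s,t)=\max_Z(Z^{(K)}(s)\ominus Z^{(K)}(t))$. Propositional
  operators do not increase such differences. In each stage $K$ at
  most $m^2/2$ functions $\psi$ are passed to $\bigcirc$. So at least
  half of the pairs satisfy $e_K(u_i,v_j)\le w-\frac1{4m}$, and the
  average over all pairs is at most $w-\frac1{8m}$. For equally
  labelled $s,t$ we have
  $e_{K+1}(s,t)\le\sum_{s',t'}\delta(s)(s')\,\delta(t)(t')\,e_K(s',t')$.
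  Applying this twice bounds $e_{K+2}(x,y)$ by that average. Finally
  $e_0(x,y)=e_1(x,y)=0$.
\end{proof}

\subsection{Termination Probabilities}

The termination probability of a Markov chain, a Markov decision
process or a simple stochastic game is $\mu f$, where each coordinate
of $f$ is a constant, an average, a maximum or a minimum. Such an $f$
is polyhedral, so Theorem~\ref{thm:degree} approximates the number of
steps needed to terminate with probability above $c$. For Markov
chains the degree is the least height of the tree witnesses
of~\cite{KM26}. In fact, every lower bound problem of
Section~\ref{sec:games} is a problem about behavioural distance.

\begin{lemma}\label{lem:embed}
  Let $f\colon[0,1]^I\to[0,1]^I$ be monotone and non-expansive. Let
  $X=I\uplus\{o\}$ carry one modality, with $\lambda(g)=f(g|_I)$ on
  $I$ and $\lambda(g)(o)=g(o)$. Then $d_k(i,o)=f^k(0)(i)$ for all $k$
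  and all $i\in I$.
\end{lemma}

\begin{proof}
  Given $d$, let $u$ be the restriction of $d(\cdot,o)$ to $I$. Every
  $g$ satisfies $g|_I\le u+g^d(o)$, so
  $f(g|_I)(i)\ominus g^d(o)\le f(u)(i)$ by~\eqref{eq:mne}. Equality
  holds for $g=d(\cdot,o)$. Hence $\be(d)(i,o)=f(u)(i)$, and the claim
  follows by induction.
\end{proof}

We use this to show that approximation cannot be avoided.

\begin{proposition}\label{prop:hard}
  Computing the least depth of a witness in an explicit system is
  \textsf{PSPACE}-hard. Unless $\mathsf P=\mathsf{PSPACE}$, one cannot
  replace $\frac1\eta$ by $\log\frac1\eta$ in
  Theorems~\ref{thm:degree} and~\ref{thm:main}(\ref{it:depth}), nor
  $\frac1\epsilon$ by $\log\frac1\epsilon$ in
  Theorem~\ref{thm:summary}(\ref{it:exact}).
\end{proposition}

\begin{proof}
  Let each coordinate $G_s$ of $G\colon\{0,1\}^S\to\{0,1\}^S$ be a
  non-empty disjunction of non-empty conjunctions of variables. Given
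  $b\in\{0,1\}^S$, $s_0\in S$ and $J$ in binary, it is
  \textsf{PSPACE}-hard to decide whether $G^J(b)(s_0)=1$. Indeed, take
  a space-bounded machine that stays in its final configuration, and
  use one variable for each tape cell and each possible content,
  including the head and its state. An empty disjunction can be
  replaced by the conjunction of two variables of the same cell.

  Put $\delta=(J+2)^{-2}$, $h(z)=\delta+(1-\delta)z$ and
  $\ell_j=h^{j+1}(0)=1-(1-\delta)^{j+1}$. Let $I$ consist of $S$ and
  the conjunctions $t$ that occur in $G$. Define
  \[ f(u)(t)=\min_{s\in t}u(s),\qquad
    f(u)(s)=\max\big(\ell_{b(s)},\ \max_{t\in G_s}h(u(t))\big). \]
  The system that Lemma~\ref{lem:embed} assigns to $f$ is explicit.
  Maxima and minima commute with the relabelling $0\mapsto\ell_j$,
  $1\mapsto\ell_{j+1}$. So induction on $j$ gives
  \[ f^{2j+1}(0)(s)=f^{2j+2}(0)(s)=\ell_{j+G^j(b)(s)}. \]
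  For $c=(J+1)\delta$ we have $\ell_J\le c$ and
  $\ell_{J+1}\ge(J+2)\delta-(J+2)^2\delta^2/2=c+\delta/2$. Hence
  $\degr_f(s_0,c)$, which is the least depth of a witness for
  $(s_0,o,c)$, is at most $2J+1$ if $G^J(b)(s_0)=1$, and equals $2J+3$
  otherwise. The two cases are separated by approximating the degree
  with $\eta=1/(2J+2)$, and also by approximating $f^{2J+1}(0)$ with
  $\epsilon=\delta/4$.
\end{proof}

\section{Conclusion}

We have given a construction of distinguishing formulas for all finite
coalgebras with monotone non-expansive modalities. Ladders yield
strategies that use few rules and almost the least number of rounds
(Theorem~\ref{thm:summary}). The gap theorem makes this work for exact
thresholds (Theorem~\ref{thm:degree}), and
Proposition~\ref{prop:transfer} turns the rules into a formula.

The closest earlier constructions are those of Rady and van
Breugel~\cite{RB23}, who compute a formula attaining the $k$-th
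iterate for a Markov chain, and of Turkenburg et al.~\cite{TBBKR26},
who extract formulas from inductive proofs. As there and
in~\cite{KMM18,KM26}, we express a price function by a lattice
combination of shifted formulas. What is new is that a fixed list of
price functions serves at every depth. The equations
$Z_x=\sigma_R(Z_x)$ are in the tradition of characteristic
formulas~\cite{Ste89}. For labelled transition systems, Martens and
Groote~\cite{MG23} compute distinguishing formulas of minimal depth in
polynomial time. Corollary~\ref{cor:explicit} and
Proposition~\ref{prop:hard} give the quantitative counterpart. The
distance itself, without a formula, is known to be computable in
polynomial time for Markov chains~\cite{CBW12} and, with a discount,
for Markov decision processes~\cite{SP26}.

Ladders have classical ancestors. A ladder with $m=1$ is a discounted
game, and its use resembles Everett's stationary $\epsilon$-optimal
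strategies for recursive games~\cite{Eve57}. Longer ladders are
iterated resolvents, and the double induction in
Proposition~\ref{prop:ladder} is an order-theoretic relative of the
estimate of Crandall and Liggett~\cite{CL71}. Replacing a deadline by
a sum of memoryless phases is also used in option
pricing~\cite{Car98}. Theorem~\ref{thm:contraction} was preceded by a
polynomial query bound~\cite{CLY24} and a quasi-polynomial
algorithm~\cite{SF26}. The hardness of exact value iteration with a
binary horizon was shown for Markov decision processes by Balaji et
al.~\cite{BKNPS19}.

Two questions remain open. First, outside the polyhedral case our
running time is polynomial in the logarithm of the degree, and the
degree can be doubly exponential, as in concurrent reachability
games~\cite{HIM14}. The witness still has $n^2$ modal operators, but
we have no polynomial bound on the length of its constants. Second,
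Proposition~\ref{prop:hard} uses both maxima and minima, and we do not
know the exact complexity of the least depth for labelled Markov
chains.

\end{document}
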